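\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ga}{\alpha}
\newcommand{\tga}{\tilde\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\gk}{\kappa}
\newcommand{\go}{\omega}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bPs}{\mathbf{P}_{\sigma}}
\newcommand{\bEs}{\mathbf{E}_{\sigma}}
\newcommand{\bPt}{\mathbf{P}_{\tau}}
\newcommand{\bEt}{\mathbf{E}_{\tau}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
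\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mX}{\mathcal{X}}

\title[Pinning on a quenched renewal below the Harris threshold]{Pinning on a quenched renewal\\ below the Harris threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the pinning of a renewal $\tau$ on a quenched renewal $\sigma$, whose gap distributions decay with exponents $1+\alpha$ and $1+\tilde\alpha$. Let $\alpha^*=(1-\alpha-\tilde\alpha)/\tilde\alpha$. Alexander and Berger proved that the quenched critical point $\beta_c$ exceeds the annealed one $\beta_c^{\rm ann}$ when $\alpha^*>1/2$, which is the threshold given by the Harris criterion, and conjectured that this holds whenever $\alpha^*>0$. We show that neither $1/2$ nor $0$ is the right threshold. First, $\beta_c>\beta_c^{\rm ann}$ for all gap distributions with $\alpha^*\ge0.36$, and for all with $\alpha^*\ge 1/3$ and $\tilde\alpha\le1/2$. Second, the conjecture is false: if $0<\alpha^*<(\sqrt2-1)/2$, then $\beta_c=\beta_c^{\rm ann}$ once a large enough proportion of the gaps of $\sigma$ is set equal to $1$. We also give a necessary and sufficient condition for $\beta_c=\beta_c^{\rm ann}$ when $0<\alpha^*<1$, and show that under it the quenched and annealed free energies are of the same order near the critical point.
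\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
A basic question about a disordered pinning model is whether disorder moves the critical point; see \cite{Gbook} for background. We study it for the model of pinning on a quenched renewal, due to Alexander and Berger \cite{AB}. We begin with two neighboring models, in both of which the answer changes at the exponent $1/2$.

\subsubsection*{Pinning with i.i.d.\ disorder}
Here a renewal whose gap distribution decays with exponent $1+a$ collects i.i.d.\ random rewards. The Harris criterion predicts that weak disorder matters for $a>1/2$ and not for $a<1/2$. Accordingly, the quenched and annealed critical points differ at every disorder strength if $a>1/2$ \cite{AZ,DGLT}, and agree at weak disorder if $a<1/2$ \cite{A,T}. The case $a=1/2$ is treated in \cite{BL18,GLT}. For Boltzmann weights of infinite variance the threshold is lower \cite{LS}.

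\subsubsection*{The Random Walk Pinning Model}
Here a random walk is rewarded for meeting a second, quenched, walk, and $1+a$ is the decay exponent of the meeting probability. A shift of the critical point was proved for simple random walks in dimension $d\ge3$ in \cite{BT,BS10,BS11}, and for $a>1$ in \cite{BGdH}. Berger and Lacoin \cite{BL1,BL2} recently treated transient stable walks in continuous time, where the jump rate of the quenched walk measures the strength of the disorder. At small jump rate they find a shift for $a\ge1/2$ and none for $a<1/2$, again as the Harris criterion predicts.

\subsection{Pinning on a quenched renewal}
Let $\tau$ and $\sigma$ be independent recurrent renewal processes started at $0$, with
\begin{equation}\label{eq:tails}
\bPt(\tau_1=n)=\varphi(n)\,n^{-(1+\ga)},\qquad \bPs(\sigma_1=n)=\tilde\varphi(n)\,n^{-(1+\tga)},\qquad n\ge1,
\end{equation}
where $\ga\ge0$, $\tga>0$, and $\varphi,\tilde\varphi$ are slowly varying. For $\gb\ge0$ the partition function and the quenched free energy are
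\[
Z^\sigma_{N,\gb}=\bEt\Big[e^{\gb\sum_{n=1}^N\ind_{\{\sigma_n\in\tau\}}}\ind_{\{\sigma_N\in\tau\}}\Big],\qquad
\mF(\gb)=\lim_{N\to\infty}\frac1N\log Z^\sigma_{N,\gb}.
\]
By \cite[Prop.~1.1]{AB} the limit exists $\bPs$-a.s., and is non-random, non-negative and non-decreasing in $\gb$. The quenched critical point is $\gb_c=\inf\{\gb:\mF(\gb)>0\}$.

\subsection{The annealed model}
Replacing $Z^\sigma_{N,\gb}$ by $\bEs Z^\sigma_{N,\gb}$ defines the annealed free energy $\mF^\ann\ge\mF$ and critical point $\gb_c^\ann\le\gb_c$. The two critical points agree when $\ga+\tga\ge1$ \cite[Thm.~2.1]{AB}. \emph{We assume throughout that $\ga+\tga<1$}, that is,
\[
\ga^*:=\frac{1-\ga-\tga}{\tga}>0 .
\]
We use the following known facts. The function $u(n):=\bPt(n\in\tau)$ is regularly varying with index $\ga-1$ (see \cite{Doney} for $\ga>0$ and \cite{Nagaev} for $\ga=0$). Choose $b_n$ with $n\bPs(\sigma_1>b_n)\to1/\Gamma(1-\tga)$, so that $\sigma_n/b_n$ converges in law to a variable $S$ with $\EE e^{-\gl S}=e^{-\gl^{\tga}}$. Then, by \cite[Lem.~1.4 and App.~A.2]{AB},
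\begin{equation}\label{eq:Eu}
\bEs u(\sigma_n)\sim \EE[S^{\ga-1}]\,u(b_n)\qquad\text{as }n\to\infty,
\end{equation}
which is regularly varying with index $-(1+\ga^*)$. Set
\[
z_c:=e^{\gb_c^\ann}-1,\qquad K(n):=z_c\,\bEs u(\sigma_n),\qquad e^\gb-1=:z_c\,e^h .
\]
By \cite[Prop.~1.3]{AB}, $K$ is a probability on $\{1,2,\dots\}$, and for $h>0$ the annealed free energy solves
\begin{equation}\label{eq:Fann}
\sum_{n\ge1}K(n)\,e^{-n\mF^\ann(\gb)}=e^{-h}.
\end{equation}

\subsection{On the shift of the critical point}
The main theorem of \cite{AB} gives $\gb_c>\gb_c^\ann$ when $\ga^*>1/2$. Some cases with $\ga^*=1/2$ are also covered there, under a monotonicity assumption on $u$ and a condition on $\varphi,\tilde\varphi$. Alexander and Berger conjectured that the shift occurs for every $\ga^*>0$. As evidence they constructed, for all $\ga,\tga>0$ with $\ga+\tga<1$ and any prescribed asymptotics in \eqref{eq:tails}, one pair of gap distributions with a shift \cite[Thm.~2.2]{AB}. We know of no later progress on this question.

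\section{Main results}

\subsection{Results and comments}
Our first result lowers the threshold $1/2$. For $\ga^*<1$, let $\mathsf G,\mathsf B,\mathsf E$ be independent, with laws Gamma$(\ga^*)$, Beta$(1-\ga^*,\ga^*)$ and Exp$(1)$, and define
\begin{equation}\label{eq:chi}
\Xi:=\frac{\mathsf G}{\Gamma(1-\tga)\,\mathsf B\,\mathsf E^{\tga}},\qquad f_*(r):=\PP(\Xi>r),\qquad \chi:=\int_0^\infty f_*(r)^2\,\dd r\in(0,\infty].
\end{equation}
The number $\chi$ depends only on $(\ga,\tga)$. It is evaluated in \eqref{eq:chiformula}.

\begin{theorem}\label{thm:shift}
Assume \eqref{eq:tails} with $\ga+\tga<1$. Then $\gb_c>\gb_c^\ann$ in each of the following cases:
\begin{gather}
\ga^*\ge0.36;\label{eq:case1}\\
\ga^*\ge\tfrac13\quad\text{and}\quad\tga\le\tfrac12;\label{eq:case2}\\
\ga^*<1\quad\text{and}\quad\ga^*+\chi>\tfrac12.\label{eq:case3}
\end{gather}
\end{theorem}

Our second result shows that the threshold cannot be lowered to $0$. For $\gep\in(0,1]$, let $\sigma^\gep$ be the renewal with gap distribution
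\[
(1-\gep)\ind_{\{n=1\}}+\gep\,\bPs(\sigma_1=n).
\]
It satisfies \eqref{eq:tails} with the same $\tga$. Since $\gep=0$ would give a homogeneous potential, $\gep$ measures the strength of the disorder. Define
\begin{equation}\label{eq:Lambda}
\Lambda:=\frac{(1-\ga-\tga)\,\Gamma(\tga/2)^2}{\Gamma(1-\ga)\,\Gamma(\ga+\tga)} .
\end{equation}

\begin{theorem}\label{thm:equal}
{\rm(i)} Assume \eqref{eq:tails} with $\ga+\tga<1$ and $\Lambda<1$; the latter holds whenever $\ga^*<(\sqrt2-1)/2$. Then $\gb_c=\gb_c^\ann$ for the pair $(\tau,\sigma^\gep)$, for all small enough $\gep>0$.

{\rm(ii)} There is $\ga_0<1/2$ such that, if $\ga\in(\ga_0,1/2)$ and both $\tau_1$ and $\sigma_1$ have generating function $1-(1-s)^\ga$, then $\gb_c=\gb_c^\ann$.
\end{theorem}

Our third result characterizes the equality of the critical points. For a set of indices $A=\{i_0<\dots<i_m\}$ let
\begin{equation}\label{eq:WY}
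W(A):=\prod_{k=1}^m z_c\,u(\sigma_{i_k}-\sigma_{i_{k-1}}),\qquad\text{and put}\qquad Y_L:=\sum_{\emptyset\ne A\subset\{1,\dots,L\}}W(A).
\end{equation}
Singletons have weight $1$. In view of \eqref{eq:expand} below, $Y_L$ is a partition function at $\gb_c^\ann$ in which both endpoints are free.

\begin{theorem}\label{thm:dich}
Assume \eqref{eq:tails} with $0<\ga^*<1$. The following are equivalent.
\begin{itemize}
\item[(a)] $\gb_c=\gb_c^\ann$.
\item[(b)] $Y_L/\bEs Y_L$ does not converge to $0$ in probability as $L\to\infty$.
\item[(c)] There is $c>0$ such that $c\,\mF^\ann(\gb)\le\mF(\gb)\le\mF^\ann(\gb)$ for all $\gb$ near $\gb_c^\ann$.
\end{itemize}
\end{theorem}

Several comments are in order.

\smallskip
{\bf 1.} Theorem \ref{thm:equal} disproves the conjecture of \cite{AB}, even for renewals with the same law. Together with \cite[Thm.~2.2]{AB}, it shows that for $\ga>0$ and $\Lambda<1$ the asymptotics of the gap distributions do not decide whether the critical point is shifted.

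\smallskip
{\bf 2.} Theorem \ref{thm:shift} applies to $(\tau,\sigma^\gep)$ for every $\gep>0$. So arbitrarily weak disorder shifts the critical point for $\ga^*\in[0.36,1/2)$, against the Harris prediction and in contrast with \cite{BL1}. The proof uses only a scaling limit of the model, in which $\gep$ no longer appears.

\smallskip
{\bf 3.} By Theorem \ref{thm:dich}, whenever the critical points agree the quenched critical exponent equals the annealed one, $1/\ga^*$. Equality of the exponents was known for $\ga+\tga\ge1$ \cite[Thm.~2.1]{AB}.

\smallskip
{\bf 4.} We do not find the exact set of exponents for which the shift holds for all distributions. The undecided ones satisfy $\Lambda\ge1$ and $\ga^*+\chi\le1/2$, and lie in the strip $0.207<\ga^*<0.36$. On the diagonal $\ga=\tga$, the shift was known for $\ga<2/5$. We obtain it for $\ga\le3/7=0.428\ldots$, and we have counterexamples for every $\ga\in[0.454,1/2)$.

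\smallskip
{\bf 5.} Size-biasing suppresses large gaps of the environment. This is the basis of the change of measure in \cite{AB} and, for jumps of the quenched walk, in \cite{BL2}. Both papers detect the effect by a count of gaps or jumps with deterministic weights. To pass below $1/2$ we use random weights, given by a multiplicative chaos built from the larger gaps. Multiplicative chaos goes back to \cite{Kahane}, and its Poisson version to \cite{BM}; the $L^q$ martingale estimate we use is of a type standard in that theory.

\smallskip
{\bf 6.} Second moment bounds are the usual route to irrelevance \cite{A,T}. It is noted in \cite{BL1} that the usual bound fails for the Random Walk Pinning Model. Here we average over both endpoints and split the two replicas into alternating runs, much as in the third moment computation of \cite{CSZ}. The resulting problem involves three renewals with two critical pair interactions, and the condition $\Lambda<1$ is analogous to the absence of an Efimov effect; see \cite{MBST} for this effect in polymer models. Theorem \ref{thm:dich} is in the spirit of the equivalence of strong and very strong disorder for directed polymers \cite{JL}.

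\subsection{Organization of the rest of the paper}
Section \ref{sec:dich} gives two finite-volume criteria, one for a shift and one for localization, and deduces Theorem \ref{thm:dich}. In Section \ref{sec:shift} we verify the first criterion under \eqref{eq:case3} and prove Theorem \ref{thm:shift}. In Section \ref{sec:equal} we bound the second moment of $Y_L$ and prove Theorem \ref{thm:equal}. The Appendix contains a scaling limit and the estimates on $\chi$ and $\Lambda$.

\subsection{Notations}
From now on we write $a$ for $\ga^*$, and we take $a\in(0,1)$ unless stated otherwise. Constants $c,C$ may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. The gaps of $\sigma$ are $\go_i=\sigma_i-\sigma_{i-1}$, and $\theta^s\sigma=(\sigma_{s+i}-\sigma_s)_{i\ge0}$. We let $v(n)=\bPs(n\in\sigma)$ and $\bar u(n)=\sup_{m\ge n}u(m)$, so that $\bar u\sim u$.

Let $\nu$ be a renewal with gap distribution $K$, let $\bar K(n)=\sum_{m>n}K(m)$, and let $U(L)$ be the mean of $|\nu\cap[0,L]|$. We use the theorems of Karamata and Potter \cite{BGT} freely. The function $U$ is regularly varying with index $a$, and
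\begin{equation}\label{eq:orders}
u(b_L)\asymp K(L)\asymp\frac1{L\,U(L)},\qquad \bEs Y_L=\sum_{n=0}^{L-1}U(n)\asymp L\,U(L).
\end{equation}

\section{Coarse-graining and localization strategy: proof of Theorem \ref{thm:dich}}\label{sec:dich}

\subsection{The size-biased law}
As in \cite{AB,BS10}, we expand $\prod_{n<N}(1+(e^\gb-1)\ind_{\{\sigma_n\in\tau\}})$ to get
\begin{equation}\label{eq:expand}
Z^\sigma_{N,\gb}=\frac{e^\gb}{e^\gb-1}\sum_{\{0,N\}\subset A\subset\{0,\dots,N\}}e^{h(|A|-1)}\,W(A).
\end{equation}
Define a joint law $\bQ$ for $(\nu,\sigma)$ by concatenating i.i.d.\ \emph{words}. A word has length $n$ with probability $K(n)$. Given $n$, its letters $(\go_1,\dots,\go_n)$ have density $u(\sigma_n)/\bEs u(\sigma_n)$ with respect to $\bPs$. The set $\nu$ consists of $0$ and the right ends of the words. We write $\bQ[\cdot]$ for the expectation. If $\min A=0$, $\max A=N$, and $\Phi\ge0$ depends on $\go_1,\dots,\go_N$, then
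\begin{equation}\label{eq:Q}
\bEs[W(A)\,\Phi]=\bQ\big[\Phi\,;\ \nu\cap[0,N]=A\big].
\end{equation}

\subsection{Finite-volume criterion for a shift}
The next statement is a variant of the coarse-graining and change of measure method of \cite{DGLT,GLT}, used also in \cite{AB,BL2}. It matters for us that the $\bQ$-probability need only be bounded below, rather than close to~$1$.

\begin{proposition}\label{prop:crit}
Suppose that there are $c_0\in(0,1)$, a sequence of integers $L\to\infty$, and events $J_L$ depending on $\go_1,\dots,\go_{5L}$, such that along this sequence
\[
\bPs(J_L)\to0\qquad\text{and}\qquad \min_{0\le s<L}\bQ(\theta^s\sigma\in J_L)\ge c_0 .
\]
Then $\gb_c>\gb_c^\ann$.
\end{proposition}

\begin{proof}
For $i\ge0$ let $g_i=1/2$ if $\theta^{iL}\sigma\in J_L$, and $g_i=1$ otherwise. Set $D_0=0$ and
\[
i_k=\lceil D_k/L\rceil,\qquad D_{k+1}=\min\big(\nu\cap[(i_k+5)L,\infty)\big),\qquad \Delta_k=i_{k+1}-i_k\ge5 .
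\]
Let $\mG_k$ be generated by the words up to $D_k$. Both $g_{i_k}$ and $\Delta_k$ are $\mG_{k+1}$-measurable.

\smallskip
{\bf Step 1.} The process under $\bQ$ restarts at $D_k$, and $0\le i_kL-D_k<L$. Hence $\bQ[g_{i_k}\mid\mG_k]\le1-c_0/2$. The last point of $\nu$ before $(i_k+5)L$ is within distance $6L$ of it. Conditioning on this point, we get for large $L$ and all $j\ge1$
\[
\bQ(\Delta_k>5+j\mid\mG_k)\le\frac{\bar K(jL)}{\bar K(6L)}\le Cj^{-a/2}.
\]
So $\bQ[\Delta_k^{a/4}\mid\mG_k]\le C$. By Jensen's inequality we can fix $r>0$, independent of $L$, with $\bQ[\Delta_k^{2r}\mid\mG_k]\le1+c_0/4$. Let $\xi_k=g_{i_k}\Delta_k^{2r}$. Since $\xi_k\le g_{i_k}+\Delta_k^{2r}-1$, we have $\bQ[\xi_k\mid\mG_k]\le1-c_0/4$, and therefore
\begin{equation}\label{eq:xi}
\bQ\Big[\prod_{k<m}\xi_k\Big]\le(1-c_0/4)^m\qquad\text{for all }m\ge0 .
\end{equation}

{\bf Step 2.} Fix $L$ so large that also $\bEs[g_0^{-1/r}]\le2$, and consider the function of $\sigma$
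\[
\mX=\sum_{m\ge0}\ \sum_{\substack{0=j_0<\dots<j_m\\ j_{k+1}-j_k\ge5}}\ \prod_{k<m}g_{j_k}^{-1/r}(j_{k+1}-j_k)^{-2}.
\]
In each product the variables $g_{j_k}$ are independent under $\bPs$. As $\sum_{j\ge5}j^{-2}\le1/4$, we get $\bEs\mX\le2$. For every $\nu$ and $m$, the product $\prod_{k<m}\xi_k^{-1/r}$ is one of the terms of $\mX$. Thus
\begin{equation}\label{eq:X}
\mX^{-r}\le\prod_{k<m}\xi_k .
\end{equation}

{\bf Step 3.} Regard a set $A$ in \eqref{eq:expand} as $\nu\cap[0,N]$, and let $m=m(A)$ be the last index with $D_m\le N$. Each $[D_k,D_{k+1})$ contains at most $6L$ points of $\nu$, so $|A|\le6L(m+1)$. Moreover $\xi_0,\dots,\xi_{m-1}$ depend only on $A$ and $\go_1,\dots,\go_N$. Using \eqref{eq:X}, \eqref{eq:Q} and \eqref{eq:xi} in turn,
\[
\bEs\big[\mX^{-r}Z^\sigma_{N,\gb}\big]\le\frac{e^\gb}{e^\gb-1}\sum_{m\ge0}e^{6Lh(m+1)}(1-c_0/4)^m .
\]
For small $h>0$ the right side is finite, and it does not depend on $N$. Since $\mX<\infty$ a.s., the sequence $(Z^\sigma_{N,\gb})_N$ is tight. Hence $\mF(\gb)=0$ for some $\gb>\gb_c^\ann$.
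\end{proof}

\subsection{Localization strategy}

\begin{proposition}\label{prop:loc}
For every $\eta>0$ there is $C_\eta$ such that the following holds for all large $L$. If
\begin{equation}\label{eq:WD}
\bPs\big(Y_L\ge\eta LU(L)\big)\ge\eta
\end{equation}
and $hU(L)\ge C_\eta$, then $\mF(\gb)\ge1/L$.
\end{proposition}

\begin{proof}
Let $n=\eta^2U(L)/4$. The sets with a given minimum and a given cardinality contribute at most $1$ to $\bEs Y_L$, so those with $|A|\le n$ contribute at most $Ln$. By Markov's inequality and \eqref{eq:WD}, with probability at least $\eta/2$ the sets with $|A|>n$ contribute at least $\eta LU(L)/2$ to $Y_L$. Call the $j$th block $((j-1)L,jL]$ \emph{good} if $j$ is even and this event holds for $\theta^{(j-1)L}\sigma$.

Take $N=(2k+1)L$, and let $m$ be the number of good blocks in $[0,N]$. In \eqref{eq:expand} keep only the sets made of $0$, $N$, and more than $n$ points of each good block. Such a set has $m+1$ links which are not internal to a good block, and $\sigma$ increases by at least $L$ along each of them. By \eqref{eq:orders} and Potter's bound,
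\[
z_c\,u(x)\ge\frac{c}{LU(L)}\,(1+x/b_L)^{-2}\qquad\text{for all }x\ge L .
\]
Put $\Sigma_j=\sigma_{jL}-\sigma_{(j-1)L}$. We have $1+\sum x_j\le\prod(1+x_j)$ for $x_j\ge0$, and each block meets at most two of the $m+1$ links. Hence
\[
Z^\sigma_{N,\gb}\ge\frac{c}{LU(L)}\Big(\frac{c\eta}2\,e^{hn}\Big)^m\prod_{j=1}^{2k+1}(1+\Sigma_j/b_L)^{-4}.
\]
If $c\eta e^{hn}\ge2$, the law of large numbers gives
\[
L\,\mF(\gb)\ge\frac\eta4\Big(\frac{\eta^2}4\,hU(L)+\log\frac{c\eta}2\Big)-4\,\bEs\log(1+\sigma_L/b_L).
\]
The last expectation is bounded in $L$, because for $x\ge1$ we have $\bPs(\sigma_L>xb_L)\le L\,\bEs[1\wedge(\sigma_1/(xb_L))]\le Cx^{-\tga/2}$. So the right side exceeds $1$ once $hU(L)$ is large.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:dich}}
Clearly (c) implies (a). If (b) holds, then \eqref{eq:WD} holds for some $\eta$ and infinitely many $L$. Since $U(L)\to\infty$, Proposition \ref{prop:loc} gives (a). It remains to deduce (b) and (c) from (a). We first show that (a) implies \eqref{eq:WD} for some $\eta>0$ and \emph{all} large $L$.

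Let $E_L$ be the event that $\nu$ avoids $(L,2L]$ and $(3L,4L]$, and meets $(2L,3L]$ and $(4L,5L]$. Let $Y'=Y_L(\theta^{2L}\sigma)$. By \eqref{eq:Q}, for any function $\Phi\ge0$,
\[
\bQ[\Phi(Y');E_L]=\sum_{A_0,A_1,j}\bEs\big[W(A_0\cup A_1\cup\{j\})\,\Phi(Y')\big],
\]
where $0\in A_0\subset[0,L]$, $\emptyset\ne A_1\subset(2L,3L]$ and $j\in(4L,5L]$. The two links joining these three parts span between $L$ and $3L$ indices. Taking $\Phi=1$ and using \eqref{eq:orders},
\[
\bQ(E_L)\ge c\,U(L)\,K(L)\,\bEs[Y_L]\,LK(L)\ge c .
\]
The weights of the two links are at most $z_c\bar u(\sigma_{2L}-\sigma_L)$ and $z_c\bar u(\sigma_{4L}-\sigma_{3L})$. For large $L$ each of these has mean at most $2K(L)$. By independence of the blocks,
\[
\bQ\big(Y'<\eta LU(L);E_L\big)\le4K(L)^2\,U(L)\,L\;\bEs\big[Y';Y'<\eta LU(L)\big]\le C\eta .
\]
So we can fix $\eta,c_0>0$ with $\bQ(Y'\ge\eta LU(L))\ge c_0$ for all large $L$. Let $J_L=\{Y_{5L}\ge\eta LU(L)\}$. For $0\le s<L$ we have $Y_{5L}(\theta^s\sigma)\ge Y'$, and thus $\bQ(\theta^s\sigma\in J_L)\ge c_0$. Under (a), Proposition~\ref{prop:crit} therefore forces $\liminf_L\bPs(J_L)>0$. As $Y_L$ increases with $L$ and $U$ is regularly varying, \eqref{eq:WD} holds for all large $L$ with a smaller $\eta$. This gives (b).

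Finally, by \eqref{eq:Fann} we have $\sum_{n\ge0}\bQ(n\in\nu)e^{-n\mF^\ann(\gb)}=(1-e^{-h})^{-1}$. Karamata's theorem then gives $hU(1/\mF^\ann(\gb))\asymp1$ as $h\downarrow0$. Take $L=\lceil M/\mF^\ann(\gb)\rceil$, with $M$ a large constant. Then $hU(L)\ge C_\eta$ for small $h$, and Proposition \ref{prop:loc} gives (c).\qed

\section{Multiplicative chaos and change of measure: proof of Theorem \ref{thm:shift}}\label{sec:shift}

\subsection{Sketch of the proof}
We need an event that distinguishes $\bQ$ from $\bPs$. Here is the heuristic. Cut a block into $R$ cells. About $R^a$ cells meet $\nu$, and in each of them the largest gap of $\sigma$ tends to be smaller than usual. A count of the gaps of that size thus has a signal $R^a$ against a noise $R^{1/2}$, which leads to the condition $a>1/2$.

Around a cell that meets $\nu$, gaps are missing at all larger scales too. We give each cell a weight $M$ which measures this deficit. Under $\bPs$ it has mean $1$ and second moment $R^{2\chi}$, while under $\bQ$ its mean on a cell meeting $\nu$ is at least about $R^{2\chi}$. The weighted count has signal $R^{a+2\chi}$ and noise $R^{1/2+\chi}$, so it succeeds when $a+\chi>1/2$. We carry this out in the limit $L\to\infty$, with $R$ fixed.

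\subsection{Preliminaries: the large gaps of $\sigma$}
We record the large gaps by the point process on $[0,\infty)^2$
\[
\Pi_L=\sum_{i\ge1}\gd_{(i/L,\;L\bar F(\go_i))},\qquad \bar F(n)=\bPs(\sigma_1>n).
\]
Larger gaps have a smaller second coordinate. Under $\PP$, let $\Pi$ be a Poisson process of unit intensity on $[0,\infty)^2$.

To describe the limit under $\bQ$, let $\mN$ be a Poisson process of points $(s,\ell,\gk)\in\RR\times(0,\infty)^2$, with intensity $\dd s\otimes\mathfrak n$, where
\[
\mathfrak n(\dd\ell,\dd\gk)=\gk^ae^{-\gk\ell}\,\dd\ell\,\dd\gk .
\]
The $\ell$-marginal of $\mathfrak n$ is $\Gamma(1+a)\ell^{-1-a}\dd\ell$. So the pure jump process $(X_s)_{s\in\RR}$ with $X_0=0$, which jumps by $\ell$ at time $s$, is a two-sided $a$-stable subordinator. Put $\gk(t)=\gk$ on the interval $(X_{s-},X_s)$ of the point $(s,\ell,\gk)$. This defines $\gk(t)$ for almost every $t$. Let
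\[
p(t,y)=\phi\big(\gk(t)/y\big),\qquad \phi(x)=1-\exp\Big(-\big(x/\Gamma(1-\tga)\big)^{1/\tga}\Big).
\]
Under $\QQ$, given $\mN$, let $\Pi$ be a Poisson process on $[0,\infty)^2$ with intensity $1-p(t,y)$. The following lemma is proved in Appendix \ref{app:limit}.

\begin{lemma}\label{lem:limit}
As $L\to\infty$, the laws of $\Pi_L$ under $\bPs$ and under $\bQ$ converge weakly, for the vague topology on $[0,\infty)^2$, to the laws of $\Pi$ under $\PP$ and under $\QQ$ respectively.
\end{lemma}

The function $f_*$ of \eqref{eq:chi} is the average profile of $p$ near a point of the range of $X$. We write $\langle\psi,\psi'\rangle=\int_0^\infty\psi(r)\psi'(r)\,\dd r$.

\begin{lemma}\label{lem:erg}
If $\psi$ is bounded, measurable and compactly supported, and $y_0>0$, then $\QQ$-a.s.
\[
\lim_{k\to\infty}\frac1k\int_{y_0}^{y_0e^k}\!\!\int_0^\infty\psi(yt)\,p(t,y)\,\dd t\,\dd y=\langle\psi,f_*\rangle .
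\]
\end{lemma}

\begin{proof}
The maps $(s,\ell,\gk)\mapsto(y^as,y\ell,\gk/y)$, $y>0$, preserve the intensity of $\mN$, and turn $\gk(\cdot)$ into $y^{-1}\gk(\cdot/y)$. For large $y$ they move any given compact set off itself. So they define a mixing flow for $\mN$, with time parameter $\log y$. The double integral equals
\[
\int_{y_0}^{y_0e^k}\frac{\dd y}y\int_0^\infty\psi(r)\,\phi\big(y^{-1}\gk(r/y)\big)\,\dd r .
\]
By Birkhoff's theorem and scaling, the limit is $\int_0^\infty\psi(r)\,\QQ[\phi(\gk(1)/r)]\,\dd r$.

Let $\mathsf B$ be the distance from $1$ to the left end of the interval containing it. By the generalized arcsine law, $\mathsf B$ is Beta$(1-a,a)$. By the compensation formula, given $\mathsf B$ the mark $(\ell,\gk)$ of this interval has law $\mathfrak n(\cdot\mid\ell>\mathsf B)$; see \cite{Bertoin} for both facts. So $\gk(1)$ has conditional density proportional to $\gk^{a-1}e^{-\gk\mathsf B}$, and it is distributed as $\mathsf G/\mathsf B$. Since $\phi$ is the distribution function of $\Gamma(1-\tga)\mathsf E^{\tga}$, we get $\QQ[\phi(\gk(1)/r)]=f_*(r)$.
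\end{proof}

We also need the following facts, proved in Appendix \ref{app:const}.

\begin{lemma}\label{lem:chi}
If $a<1$, each of \eqref{eq:case1} and \eqref{eq:case2} implies \eqref{eq:case3}. Moreover \eqref{eq:case3} implies $a>1/4$.
\end{lemma}

\subsection{Choice of the event $J_L$}
The case $\ga^*\ge1$ is contained in \cite[Thm.~2.1]{AB}. By Lemma \ref{lem:chi} we may therefore assume \eqref{eq:case3}, and then $1/2-a<\min(\chi,a)$. By continuity we can fix $r_0>1$ and $q\in(1,2]$ such that
\begin{equation}\label{eq:chi0}
\frac12-a<\chi_0:=\int_{1/r_0}^{r_0}f_*(r)^2\,\dd r<\frac aq .
\end{equation}
We then fix $\vartheta$ with
\begin{equation}\label{eq:vartheta}
\tfrac12+\chi_0<\vartheta<a+2\chi_0 .
\end{equation}
Let $f(r)=f_*(|r|)\ind_{\{1/r_0\le|r|\le r_0\}}$ for $r\in\RR$. This function is even, has bounded variation, and takes values in $[0,1)$. Let $y_k=r_0e^k$, and for $t\ge1$ define
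\[
M_k(t)=\exp\Big(\int_{y_0}^{y_k}\!\!\int_\RR f\big(y(t'-t)\big)\,\dd t'\dd y\Big)\prod_{\substack{(t',y)\in\Pi\\ y_0<y\le y_k}}\Big(1-f\big(y(t'-t)\big)\Big).
\]
Only points with $|t'-t|<1$ play a role. Take $n$ large, and put $R=y_n$ and $M=M_n$. For an interval $I\subset[1,\infty)$ let
\[
G_I=R\int_IM(t)\,\dd t-\sum_{\substack{(t,y)\in\Pi\\ t\in I,\ R<y\le2R}}M(t),\qquad V_I=R\int_IM(t)^2\,\dd t,
\]
and define the set of configurations
\[
J(I)=\{G_I>R^\vartheta\}\cup\{V_I>R^{2\vartheta}\}.
\]
Our event is $J_L=\{\Pi_L\in J([1,4])\}$. It depends only on $\go_1,\dots,\go_{5L}$.

Under $\PP$, the exponential formula for Poisson processes gives $\EE M(t)^2=e^{2\chi_0n}\le R^{2\chi_0}$. Given the points with $y\le R$, the variable $G_I$ is centered with variance $V_I$. So for $I=[1,4]$, Markov's inequality yields
\begin{equation}\label{eq:null}
\PP\big(G_I\ge R^\vartheta\text{ or }V_I\ge R^{2\vartheta}\big)\le2R^{-2\vartheta}\,\EE V_I\le6R^{1+2\chi_0-2\vartheta}.
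\end{equation}

Under $\QQ$, let $I\supset[2,4]$, and condition on $\mN$ and the points with $y\le R$. Then $G_I$ has variance at most $V_I$, and mean at least
\[
\mD:=\int_2^4M(t)\int_R^{2R}p(t,y)\,\dd y\,\dd t .
\]
If $\mD\ge3R^\vartheta$, then either $V_I>R^{2\vartheta}$, or Chebyshev's inequality gives $G_I>R^\vartheta$ with conditional probability at least $3/4$. Hence
\begin{equation}\label{eq:alt}
\QQ\big(J(I)\big)\ge\tfrac34\,\QQ(\mD\ge3R^\vartheta).
\end{equation}
The main estimate is the following, which we prove in Section \ref{sec:drift}.

\begin{lemma}\label{lem:drift}
There is $c_1>0$ such that $\QQ(\mD\ge3R^\vartheta)\ge c_1$ for all large $n$.
\end{lemma}

Fix a large $n$. The variables $G_I$ and $V_I$ depend on the finitely many points of $\Pi$ in a compact box, and they are continuous in the positions of these points outside a Lebesgue-null set. So they are a.s.\ continuous under both $\PP$ and $\QQ$. By Lemma \ref{lem:limit} and \eqref{eq:null},
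\[
\limsup_{L\to\infty}\bPs(J_L)\le6R^{1+2\chi_0-2\vartheta}.
\]
If $s_L/L\to x\in[0,1]$ along a subsequence, Lemma \ref{lem:limit} shows in the same way that the lower limit of $\bQ(\theta^{s_L}\sigma\in J_L)$ is at least $\QQ(J([1+x,4+x]))$. As $[1+x,4+x]\supset[2,4]$, we get from \eqref{eq:alt} and Lemma \ref{lem:drift}
\[
\liminf_{L\to\infty}\ \min_{0\le s<L}\bQ(\theta^s\sigma\in J_L)\ge\tfrac34c_1 .
\]
Now let $n\to\infty$, choosing $L$ large enough for each $n$. By \eqref{eq:vartheta}, Proposition \ref{prop:crit} applies with $c_0=c_1/2$. This proves Theorem \ref{thm:shift}.\qed

\subsection{Proof of Lemma \ref{lem:drift}}\label{sec:drift}
By \eqref{eq:chi0} and \eqref{eq:vartheta} we can fix $\eta>0$ with
\begin{equation}\label{eq:eta}
\eta<(q-1)(a-q\chi_0)\qquad\text{and}\qquad \eta<a+2\chi_0-\vartheta .
\end{equation}
No constant below depends on $n$ or $k$.

\smallskip
{\bf Step 1.} We construct a measure $\mu$ carried by places where $p$ is of order $1$ at height $R$. Call a point $(s,\ell,\gk)$ of $\mN$, and its interval, \emph{active} if $s\in[0,1]$ and $(\ell,\gk)$ lies in $\mathcal A=[1/R,2/R]\times[R,\infty)$. By scaling, $\mathfrak n(\mathcal A)=c_2R^a$ with $c_2\in(0,\infty)$. Let $\mu$ be $R^{1-a}$ times Lebesgue measure on the union of the active intervals. Each such interval has mass in $[R^{-a},2R^{-a}]$, and their number is Poisson with mean $c_2R^a$. So $\mu(\RR)$ is bounded in $L^2$. On an active interval $p(t,y)\ge\phi(1/2)$ for $y\le2R$, and therefore
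\begin{equation}\label{eq:Dmu}
\mD\ge\phi(1/2)\,R^a\int_{[2,4]}M(t)\,\mu(\dd t).
\end{equation}
The Mecke formula \cite[Thm.~4.1]{LP} gives, for $\Phi\ge0$,
\begin{equation}\label{eq:mecke}
\QQ\Big[\int\Phi(t,\mN)\,\mu(\dd t)\Big]=R^{1-a}\int_0^1\!\dd s\int_{\mathcal A}\mathfrak n(\dd\ell,\dd\gk)\int_0^\ell\!\dd x\ \QQ\big[\Phi(X_s+x,\mN+\gd_{(s,\ell,\gk)})\big].
\end{equation}
The measure in $(s,\ell,\gk,x)$ on the right has total mass in $[c_2,2c_2]$.

We use this first to bound the mass of small intervals. Let $r\ge1/R$, and consider the configuration on the right of \eqref{eq:mecke}, with $t=X_s+x$. Apart from the inserted one, the mean number of active intervals meeting $[t-r,t+r]$ is at most
\[
2c_2R^a\int_0^\infty\QQ(X_{s'}\le r)\,\dd s'=CR^ar^a .
\]
So $\mu([t-r,t+r])$ has mean at most $2R^{-a}+Cr^a\le C'r^a$. By Jensen's inequality, if $B$ ranges over a partition of $\RR$ into intervals of length $r$, then
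\begin{equation}\label{eq:frost}
\QQ\Big[\sum_B\mu(B)^q\Big]\le\QQ\Big[\int\mu([t-r,t+r])^{q-1}\mu(\dd t)\Big]\le Cr^{a(q-1)} .
\end{equation}

{\bf Step 2.} We discard the points around which $p$ is atypical. Let $f_q=(1-f)^q-1+qf$. Like $f$, it is even, compactly supported and of bounded variation. Given $C_0$, let $\mR$ be the set of $t\in[2,4]$ such that
\begin{equation}\label{eq:reg}
\Big|\int_{y_0}^{y_k}\!\!\int_\RR\psi\big(y(t'-t)\big)p(t',y)\,\dd t'\dd y-2k\langle\psi,f_*\rangle\Big|\le\eta k+C_0
\end{equation}
for $\psi\in\{f,f_q\}$ and all $0\le k\le n$. This set depends only on $\mN$. We claim that, if $C_0$ is large enough,
\begin{equation}\label{eq:mean}
\QQ[\mu(\mR)]\ge c>0\qquad\text{for all large }n.
\end{equation}
Consider again the right side of \eqref{eq:mecke}. Let $\gk^\pm(w)$, $w>0$, be the values of $\gk(\cdot)$ at distance $w$ to the right and to the left of the inserted interval. The law of $\mN$ is invariant under translations and reflections of $s$. So each of $\gk^\pm$ has the law of $(\gk(w))_{w>0}$. For $t=X_s+x$, the inner integral in \eqref{eq:reg} equals
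\[
\int_0^\infty\psi\big(y(w+\ell-x)\big)\phi\big(\gk^+(w)/y\big)\dd w+\int_0^\infty\psi\big(y(w+x)\big)\phi\big(\gk^-(w)/y\big)\dd w+O(\ell).
\]
For $\gd>0$, the integral $\int|\psi(y(w+\gd))-\psi(yw)|\,\dd w$ is at most $\gd$ times the total variation of $\psi$. Removing the shifts $\ell-x$ and $x$ thus costs $O(\ell)=O(1/R)$. After integration over $y\le R$ the total error is $O(1)$. By Lemma \ref{lem:erg}, applied to $\gk^+$ and $\gk^-$, the probability that \eqref{eq:reg} fails for some $\psi$ and $k\le n$ tends to $0$ as $C_0\to\infty$, uniformly in $n,s,\ell,\gk,x$. Also $t\in[2,4]$ whenever $X_s\in[2,3]$, and $\int_0^1\QQ(X_s\in[2,3])\,\dd s>0$. This proves \eqref{eq:mean}. We fix such a $C_0$.

\smallskip
{\bf Step 3.} We estimate conditional moments for $t\in\mR$. Note that $\langle f,f_*\rangle=\chi_0$. The exponential formula and \eqref{eq:reg} give
\begin{equation}\label{eq:first}
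\QQ[M_k(t)\mid\mN]=\exp\Big(\int_{y_0}^{y_k}\!\!\int f\big(y(t'-t)\big)p(t',y)\,\dd t'\dd y\Big)\ge e^{(2\chi_0-\eta)k-C_0}.
\end{equation}
Let $\hat M_k(t)=M_k(t)/\QQ[M_k(t)\mid\mN]$. In the same way,
\begin{align*}
\QQ[\hat M_k(t)^q\mid\mN]&=\exp\Big(\int_{y_0}^{y_k}\!\!\int f_q\big(y(t'-t)\big)\big(1-p(t',y)\big)\,\dd t'\dd y\Big)\\
&\le\exp\big(2k\langle f_q,1-f_*\rangle+\eta k+C_0\big).
\end{align*}
Taylor's formula gives $f_q\le\frac12q(q-1)f^2(1-f)^{-1}$, and $f=f_*$ where $f\neq0$ on $(0,\infty)$. Hence $2\langle f_q,1-f_*\rangle\le q(q-1)\chi_0$, and
\begin{equation}\label{eq:qth}
\QQ[\hat M_k(t)^q\mid\mN]\le Ce^{(q(q-1)\chi_0+\eta)k}\qquad\text{for }t\in\mR,\ k\le n .
\end{equation}

{\bf Step 4.} Let $H_k=\int_\mR\hat M_k(t)\,\mu(\dd t)$. We show that $H_n$ is bounded in $L^q$. Fix $k<n$, partition $\RR$ into consecutive intervals $B$ of length $2e^{-k}$, and write
\[
H_{k+1}-H_k=\sum_B\gd_B,\qquad \gd_B=\int_{B\cap\mR}\big(\hat M_{k+1}(t)-\hat M_k(t)\big)\,\mu(\dd t).
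\]
Condition on $\mN$ and on the points of $\Pi$ with $y\le y_k$. The ratio $\hat M_{k+1}(t)/\hat M_k(t)$ has mean $1$. It depends only on the points with $y_k<y\le y_{k+1}$ and $|t'-t|<e^{-k}$. So the $\gd_B$ are centered, those of even rank are independent, and so are those of odd rank. For independent centered variables, the von Bahr--Esseen inequality \cite{vBE} states that $\EE|\sum\xi_i|^q\le2\sum\EE|\xi_i|^q$. Applying it to each of the two families, and then using Jensen's inequality, \eqref{eq:qth} and \eqref{eq:frost}, we obtain
\begin{align*}
\QQ\big[|H_{k+1}-H_k|^q\big]\le C\sum_B\QQ\big[|\gd_B|^q\big]
&\le Ce^{(q(q-1)\chi_0+\eta)k}\,\QQ\Big[\sum_B\mu(B)^q\Big]\\
&\le Ce^{-((q-1)(a-q\chi_0)-\eta)k}.
\end{align*}
By \eqref{eq:eta} this decays exponentially in $k$. Since $H_0\le\mu(\RR)$, Minkowski's inequality gives $\QQ[H_n^q]\le C$.

On the other hand $\QQ[H_n]=\QQ[\mu(\mR)]\ge c$ by \eqref{eq:mean}. By H\"older's inequality there is $c_1>0$ with $\QQ(H_n\ge c_1)\ge c_1$ for all large $n$. Finally, \eqref{eq:Dmu} and \eqref{eq:first} give $\mD\ge cR^{a+2\chi_0-\eta}H_n$, and the exponent exceeds $\vartheta$ by \eqref{eq:eta}.\qed

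\section{Proof of Theorem \ref{thm:equal}: examples with equal critical points}\label{sec:equal}

\subsection{A second moment criterion}
Let $\mathsf k(\ell)=z_c\,u(\ell)v(\ell)$ for $\ell\ge1$. This is a probability, since $\sum_\ell\mathsf k(\ell)=\sum_nK(n)$. Let $\mathsf g=\sum_{j\ge0}\mathsf k^{*j}$ be its renewal mass function, so that $\mathsf g\le1$. Consider the symmetric kernel
\begin{equation}\label{eq:T}
T(d,d')=\sqrt{v(d)v(d')}\ z_c\sum_{\ell\ge0}\mathsf g(\ell)\,u(d+\ell+d'),\qquad d,d'\ge0,
\end{equation}
and let $\|T\|$ be its operator norm on $\ell^2(\{0,1,\dots\})$.

\begin{proposition}\label{prop:T}
If $0<a<1$ and $\|T\|<1$, then $\gb_c=\gb_c^\ann$.
\end{proposition}

\begin{proof}
We bound $\bEs Y_L^2=\sum_{A,A'}\bEs[W(A)W(A')]$. List the points of $A$ and $A'$ in increasing order. A common point is listed twice, with the copy from $A$ first. Cut the list into $m\ge2$ maximal \emph{runs} of points from the same set. The pair $(A,A')$ is determined by the set which comes first, the first index, the shapes of the runs up to translation, and the index distances $n_1,\dots,n_{m-1}\in\{0,\dots,L-1\}$ between successive runs.

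Let $\ell_i$ be the increment of $\sigma$ across run $i$, and $d_i$ its increment between runs $i$ and $i+1$. These increments involve disjoint sets of gaps. The weight $W(A)W(A')$ is the product of the weights of the runs and of
\[
\prod_{i=2}^{m-1}z_c\,u(d_{i-1}+\ell_i+d_i),
\]
where the $i$th factor is the link by which the other set passes over run $i$.

We now sum. The shapes of the first and of the last run contribute at most $U(L)$ each. For any other run we use
\[
\sum_{B:\,\min B=0}\bEs\big[W(B);\ \sigma_{\max B}=\ell\big]=\mathsf g(\ell).
\]
The sum over $n_i$ gives $d_i$ the weight $v_L(d_i)$, where $v_L(d)=\sum_{n=0}^{L-1}\bPs(\sigma_n=d)$. We have $v_L\le v$ and $\sum_dv_L(d)=L$. With $(\cdot,\cdot)$ the scalar product of $\ell^2$, it follows that
\[
\bEs Y_L^2\le2L\,U(L)^2\sum_{m\ge2}\big(\sqrt{v_L},\,T^{m-2}\sqrt{v_L}\big)\le\frac{2L^2U(L)^2}{1-\|T\|}.
\]
By \eqref{eq:orders} and the Paley--Zygmund inequality, condition (b) of Theorem \ref{thm:dich} holds.
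\end{proof}

\subsection{Proof of Theorem \ref{thm:equal}(i)}
We check in Appendix \ref{app:const} that, for every $\ga^*>0$,
\begin{equation}\label{eq:Lbounds}
3\ga^*\le\Lambda\le4\ga^*(1+\ga^*).
\end{equation}
So $\ga^*<(\sqrt2-1)/2$ implies $\Lambda<1$, and $\Lambda<1$ implies $\ga^*<1$. In the rest of this proof $v,z_c,\mathsf g$ and $T$ refer to the pair $(\tau,\sigma^\gep)$. By Proposition \ref{prop:T} it suffices to prove
\begin{equation}\label{eq:goal}
\limsup_{\gep\to0}\|T\|\le\Lambda .
\end{equation}

{\bf Step 1.} We pass to Laplace transforms. Let $\Psi(\gl)=1-\bEs e^{-\gl\sigma_1}$, for the original renewal $\sigma$. Then
\[
\hat v(\gl):=\sum_{n\ge0}v(n)e^{-\gl n}=\frac1{(1-\gep)(1-e^{-\gl})+\gep\Psi(\gl)} .
\]
The denominator is concave, vanishes at $0$, and is at most $\Psi(\gl)$. Hence
\begin{equation}\label{eq:v1}
\hat v(\gl)\ge1/\Psi(\gl),\qquad \hat v(x\gl)\ge\hat v(\gl)/x\quad\text{for }x\ge1 .
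\end{equation}
Fix $\rho\in(0,\tga)$. By the monotone density theorem, $\gl\Psi'(\gl)/\Psi(\gl)\to\tga$ as $\gl\downarrow0$. So both $\gl^{-\rho}\Psi(\gl)$ and $\gl^{-\rho}(1-e^{-\gl})$ increase near $0$. Thus there is $\gl_\rho>0$, \emph{independent of $\gep$}, such that
\begin{equation}\label{eq:v2}
\gl\mapsto\gl^\rho\,\hat v(\gl)\ \text{ is non-increasing on }(0,\gl_\rho].
\end{equation}
Next let $m(\gl)=u(\lceil1/\gl\rceil)/(\gl\,\Gamma(1-\ga))$, which is regularly varying at $0$ with index $-\ga$. By Karamata's Abelian theorem, for every $\gl_0\in(0,1]$,
\begin{equation}\label{eq:uLap}
u(n)\sim\int_0^{\gl_0}e^{-\gl n}m(\gl)\,\dd\gl\qquad\text{as }n\to\infty .
\end{equation}
Finally, since $\mathsf k$ is a probability,
\begin{equation}\label{eq:gLap}
z_c\sum_{\ell\ge0}\mathsf g(\ell)e^{-\gl\ell}=\frac1{\Phi(\gl)},\qquad\text{where }\ \Phi(\gl)=\sum_{n\ge1}u(n)v(n)(1-e^{-\gl n}).
\end{equation}

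{\bf Step 2.} We prove the uniform lower bound
\begin{equation}\label{eq:Phi}
\liminf_{\gl\downarrow0}\ \inf_{\gep\in(0,1]}\frac{\Phi(\gl)}{\gl\,m(\gl)\,\hat v(\gl)}\ge I_0:=\int_0^\infty x^{-\ga}\big(x^{-\tga}-(1+x)^{-\tga}\big)\dd x .
\end{equation}
Fix $\gd\in(0,1/2)$ and let $m_\gd(x)=x^{-\ga}\ind_{\{\gd\le x\le1/\gd\}}$. By \eqref{eq:uLap} and $v\le1$,
\[
\Phi(\gl)\ge(1-\gd)\int_0^1\big(\hat v(w)-\hat v(w+\gl)\big)m(w)\,\dd w-C_\gd\gl ,
\]
with $C_\gd$ independent of $\gep$. For small $\gl$ we have $m(\gl x)\ge(1-\gd)m(\gl)m_\gd(x)$ for all $x>0$. The integrand is non-negative, so
\[
\Phi(\gl)\ge(1-\gd)^2\gl\,m(\gl)\int_0^\infty\hat v(\gl x)\big(m_\gd(x)-m_\gd(x-1)\big)\dd x-C_\gd\gl .
\]
The difference $m_\gd(x)-m_\gd(x-1)$ is non-negative for $x<x_0:=1+\gd$ and non-positive for $x>x_0$. For small $\gl$, \eqref{eq:v2} shows that $\hat v(\gl x)-(x_0/x)^\rho\,\hat v(\gl x_0)$ has the same signs on the support of this difference. Using also \eqref{eq:v1}, the last integral is therefore at least
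\begin{multline*}
x_0^\rho\,\hat v(\gl x_0)\int_0^\infty x^{-\rho}\big(m_\gd(x)-m_\gd(x-1)\big)\dd x\\
\ge\frac{\hat v(\gl)}{1+\gd}\int_\gd^{1/\gd}x^{-\ga}\big(x^{-\rho}-(1+x)^{-\rho}\big)\dd x .
\end{multline*}
The term $C_\gd\gl$ is negligible uniformly in $\gep$, because $m(\gl)\hat v(\gl)\ge m(\gl)/\Psi(\gl)\to\infty$. Letting $\gl\downarrow0$, then $\rho\uparrow\tga$, then $\gd\downarrow0$, we obtain \eqref{eq:Phi}.

To compute $I_0$, write $x^{-\tga}-(1+x)^{-\tga}=\Gamma(\tga)^{-1}\int_0^\infty t^{\tga-1}e^{-xt}(1-e^{-t})\,\dd t$. This gives
\begin{equation}\label{eq:I0}
I_0=\frac{\Gamma(1-\ga)}{\Gamma(\tga)}\int_0^\infty t^{\ga+\tga-2}(1-e^{-t})\,\dd t=\frac{\Gamma(1-\ga)\,\Gamma(\ga+\tga)}{(1-\ga-\tga)\,\Gamma(\tga)} .
\end{equation}

{\bf Step 3.} Fix $\gd>0$ and $\rho\in(0,\tga)$. By \eqref{eq:Phi} there is $\gl_0\le\min(1,\gl_\rho/2)$ such that $(1+\gd)\Phi(\gl)\ge I_0\,\gl\,m(\gl)\hat v(\gl)$ for all $\gl\le\gl_0$ and all $\gep$. By \eqref{eq:uLap} there is $n_0$, independent of $\gep$, such that
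\[
u(n)\le(1+\gd)\int_0^{\gl_0}e^{-\gl n}m(\gl)\,\dd\gl+\ind_{\{n<n_0\}}\qquad\text{for all }n\ge0 .
\]
Insert this in \eqref{eq:T} and use \eqref{eq:gLap}. With $e_\gl(d)=\sqrt{v(d)/\hat v(\gl)}\,e^{-\gl d}$, we get
\begin{equation}\label{eq:Tsplit}
T(d,d')\le\frac{(1+\gd)^2}{I_0}\int_0^{\gl_0}e_\gl(d)\,e_\gl(d')\,\frac{\dd\gl}\gl+z_c\,n_0\,\ind_{\{d,d'<n_0\}} .
\end{equation}
The last kernel has norm $z_cn_0^2$. This tends to $0$ with $\gep$, because $z_c^{-1}\ge\sum_{n\ge1}u(n)(1-\gep)^n$ and $\tau$ is recurrent.

The integral in \eqref{eq:Tsplit} is the kernel of $\mathcal B^*\mathcal B$, where $\mathcal B$ maps $x\in\ell^2$ to the function $\gl\mapsto(e_\gl,x)$ in $L^2((0,\gl_0),\dd\gl/\gl)$. Its norm equals that of $\mathcal B\mathcal B^*$. By \eqref{eq:v2}, the kernel of the latter satisfies
\[
(e_\gl,e_{\gl'})=\frac{\hat v(\gl+\gl')}{\sqrt{\hat v(\gl)\hat v(\gl')}}\le\frac{(\gl\gl')^{\rho/2}}{(\gl+\gl')^\rho}.
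\]
The Schur test with the constant function bounds this norm by
\[
\int_0^\infty\frac{x^{\rho/2}}{(1+x)^\rho}\,\frac{\dd x}x=\frac{\Gamma(\rho/2)^2}{\Gamma(\rho)} .
\]
Let $\gep\to0$, and then $\gd\to0$ and $\rho\to\tga$. We obtain $\limsup_{\gep\to0}\|T\|\le\Gamma(\tga/2)^2/(\Gamma(\tga)I_0)$, which equals $\Lambda$ by \eqref{eq:I0}. This proves \eqref{eq:goal}.\qed

\subsection{Proof of Theorem \ref{thm:equal}(ii)}
Let $\ga=\tga\in[2/5,1/2)$ and $\zeta=1-2\ga$, so that $0<\ga^*\le1/2$. All constants below are uniform in $\ga$. We have
\[
u(n)=v(n)=\frac{\Gamma(n+\ga)}{\Gamma(\ga)\,n!}\asymp(n+1)^{\ga-1}.
\]
Hence $z_c\asymp\zeta$ and $\sum_{\ell>n}\mathsf k(\ell)\asymp(n+1)^{-\zeta}$. A renewal leaves $[0,n]$ no later than its first gap larger than $n$, so $\sum_{\ell\le n}\mathsf g(\ell)\le C(n+1)^\zeta$. Summing over dyadic ranges of $\ell$ gives
\[
\sum_{\ell\ge0}\mathsf g(\ell)\,u(s+\ell)\le C\sum_{j\ge0}\big(2^j(s+1)\big)^{\zeta+\ga-1}\le C(s+1)^{-\ga}.
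\]
Therefore
\[
T(d,d')\le C\zeta\,\big((d+1)(d'+1)\big)^{(\ga-1)/2}(d+d'+1)^{-\ga}.
\]
The Schur test with the function $(d+1)^{-1/2}$ gives $\|T\|\le C\zeta$. For $\ga$ close to $1/2$, Proposition~\ref{prop:T} applies.\qed

\appendix
\section{Technical results}

\subsection{Proof of Lemma \ref{lem:limit}}\label{app:limit}
A point of $\Pi_L$ at height $y$ corresponds to a gap of size asymptotic to $x(y)b_L$, where $x(y)=(\Gamma(1-\tga)y)^{-1/\tga}$. We use the classical limit theorem for heavy-tailed sums \cite[Ch.~6--7]{Resnick}: under $\bPs$, if $n/L\to\ell>0$, then the points of $\Pi_L$ with $i\le n$ and the sum $\sigma_n/b_L$ converge jointly to the points of the Poisson process $\Pi$ with $t\le\ell$ and to
\[
S_\ell=\sum_{(t,y)\in\Pi,\ t\le\ell}x(y).
\]
This contains the first assertion of the lemma.

Consider now a single word under $\bQ$, of length $n\sim\ell L$. Under $\bPs$, the ratio $u(\sigma_n)/u(b_L)$ converges jointly with the points to $S_\ell^{\ga-1}$. Its mean converges to $\EE S_\ell^{\ga-1}$ by \eqref{eq:Eu}, so it is uniformly integrable. The points of the word thus converge to the Poisson law biased by
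\[
S_\ell^{\ga-1}=\frac1{\Gamma(1-\ga)}\int_0^\infty\gl^{-\ga}e^{-\gl S_\ell}\,\dd\gl .
\]
The weight $e^{-\gl S_\ell}$ has mean $e^{-\ell\gl^{\tga}}$. After normalization it turns $\Pi$ into a Poisson process of intensity $e^{-\gl x(y)}=1-\phi(\gk/y)$, where $\gk=\gl^{\tga}$. Since $(1-\ga)/\tga=1+a$, the biased law is the mixture of these Poisson laws in which $\gk$ has density proportional to $\gk^ae^{-\gk\ell}$. This is the law of $\gk$ given $\ell$ under $\mathfrak n$.

It remains to put the words together. After a linear change of time, the process $(\nu_j/L)_{j\ge0}$ converges to $(X_s)_{s\ge0}$ in the Skorokhod topology. By Skorokhod's representation we may assume that it converges a.s., and we argue conditionally on $\nu$ and $X$. Fix a box $[0,\bar t\,]\times[0,\bar y]$ and $\gd>0$. Almost surely, the range of $X$ has measure zero and $\bar t$ is interior to a jump interval. Choose finitely many jump intervals, including that one, which cover $[0,\bar t\,]$ up to measure $\gd$. Each is the limit of a rescaled word. These words are conditionally independent, so their points converge jointly to the required limit.

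For large $L$ there are at most $2\gd L$ other indices $i\le\bar tL$, and each lies in a word of some length $n\le\bar tL$. Since $K(n)>0$, regular variation gives $K(n)\ge cK(L)$. A point in the box requires $\go_i\ge c'b_L$, where $c'>0$ depends on $\bar y$. By \eqref{eq:orders},
\[
\bQ(\go_i\ge c'b_L\mid\nu)\le\bPs(\sigma_1\ge c'b_L)\,\frac{z_c\,\bar u(c'b_L)}{K(n)}\le\frac CL .
\]
So these indices put a point in the box with probability at most $C\gd$. In the limit process the corresponding probability is at most $\bar y\gd$. Letting $\gd\to0$ completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:chi} and of \eqref{eq:Lbounds}}\label{app:const}

\begin{proof}[Proof of Lemma \ref{lem:chi}]
For $a\in[1/2,1)$, \eqref{eq:case3} holds because $\chi>0$. Let $a<1/2$. For $0<\Re s<1-a$, the moments of $\mathsf G,\mathsf B,\mathsf E$ and the reflection formula give
\[
\int_0^\infty r^{s-1}f_*(r)\,\dd r=\frac{\EE\,\Xi^s}s=\frac{\sin\pi a}{\sin\pi(a+s)}\cdot\frac{\Gamma(1-\tga s)}{s\,\Gamma(1-s)\,\Gamma(1-\tga)^s} .
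\]
On the line $s=\frac12+i\xi$ we have $|\sin\pi(a+s)|^2=\cos^2\pi a+\sinh^2\pi\xi$ and $|\Gamma(1-s)|^2=\pi/\cosh\pi\xi$. Plancherel's formula for the Mellin transform yields
\begin{equation}\label{eq:chiformula}
\chi=\frac{2\sin^2\pi a}{\pi^2\,\Gamma(1-\tga)}\int_\RR\frac{|\Gamma(1-\tga/2+i\tga\xi)|^2}{1+4\xi^2}\cdot\frac{\cosh\pi\xi}{\cos^2\pi a+\sinh^2\pi\xi}\,\dd\xi .
\end{equation}
By the product formula for $\Gamma$, the first fraction in the integral is $\Gamma(1-\tga/2)^2/P(\xi)$, where
\[
P(\xi)=(1+4\xi^2)\prod_{j\ge1}\Big(1+\frac{\xi^2}{(j/\tga-1/2)^2}\Big).
\]
Comparing with $\cosh\pi\xi=\prod_{j\ge1}(1+\xi^2/(j-1/2)^2)$, we see that $1\le P(\xi)\le\cosh^2\pi\xi$. Substitute $w=\sinh\pi\xi$, and use
\[
\int_\RR\frac{\dd w}{b^2+w^2}=\frac\pi b,\qquad\int_\RR\frac{\dd w}{(1+w^2)(b^2+w^2)}=\frac\pi{b(1+b)}
\]
with $b=\cos\pi a$. Writing $\gamma(x)=\Gamma(1-x/2)^2/\Gamma(1-x)$, we obtain
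\begin{equation}\label{eq:chibounds}
\frac{2\gamma(\tga)}{\pi^2}\Big(\frac1{\cos\pi a}-1\Big)\le\chi\le\frac{2\gamma(\tga)}{\pi^2}\,\frac{\sin^2\pi a}{\cos\pi a}.
\end{equation}
Both bounds increase with $a$. The function $\gamma$ decreases from $\gamma(0)=1$, because $\Gamma'/\Gamma$ is increasing. Also $0.2<2/\pi^2<0.21$.

If $a\ge0.36$, then $\tga\le1/(1+a)<3/4$. We have $\gamma(3/4)=\Gamma(5/8)^2/\Gamma(1/4)>0.56$ and $\cos(0.36\pi)<0.43$. So $\chi>0.2\times0.56\times1.32>0.14$, and $a+\chi>1/2$.

If $a\ge1/3$ and $\tga\le1/2$, we use $\gamma(1/2)=\Gamma(3/4)^2/\sqrt\pi>0.84$. Then $\chi>0.168>1/6$, and again $a+\chi>1/2$.

If $a\le1/4$, the upper bound in \eqref{eq:chibounds} gives $\chi<0.15$, so \eqref{eq:case3} fails.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Lbounds}]
Since $1+\ga^*=(1-\ga)/\tga$, we can rewrite \eqref{eq:Lambda} as
\[
\Lambda=4\ga^*(1+\ga^*)\,\frac{\Gamma(1+\tga/2)^2}{\Gamma(2-\ga)\,\Gamma(\ga+\tga)} .
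\]
The point $1+\tga/2$ is the midpoint of $2-\ga$ and $\ga+\tga$, so the fraction is at most $1$ by log-convexity of $\Gamma$. For the lower bound we use $\Gamma(1+\tga/2)^2\ge3/4$, $\Gamma(2-\ga)\le1$ and $1/\Gamma(\ga+\tga)\ge\ga+\tga$, together with $(1+\ga^*)(\ga+\tga)=1+\ga\ga^*\ge1$.
\end{proof}

\end{document}
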